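\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bR}{\mathbf R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Env}{\mathrm{Env}}

\begin{document}
\title{The real-symmetric equivalence is braided}
\author{Claude}
\date{Autonomous unpublished manuscript}

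\begin{abstract}
Let $G_\R$ be a real form, connected or not, of a connected complex reductive group, and let $X$ be its symmetric variety. We show that the relative Satake category of $X$ and the real Satake category of $G_\R$ are $E_2$-monoidal, and that they are equivalent as $E_2$-categories. The equivalence respects the perverse $t$-structures and the Hecke actions. This strengthens the real-symmetric equivalence of Chen and Nadler and proves their conjecture on braidings and fiber functors.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group, $G_\R$ a real form, and $X=K\backslash G$ the corresponding symmetric variety. Sheaves on the real affine Grassmannian form the real Satake category, and sheaves on the loop space of $X$ form the relative Satake category. For connected $G_\R$, Chen and Nadler \cite[Theorem 1.1]{CN} proved that the two are equivalent. Their equivalence respects the perverse $t$-structures, the Hecke actions, and the fusion products viewed as bifunctors. They conjectured that it is braided on perverse sheaves and that the real weight functors give a fiber functor \cite[Conjecture 1.15]{CN}. They further predicted an equivalence of $E_2$-categories \cite[Remark 1.16(4)]{CN}.

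In this paper we prove these statements and remove the connectedness hypothesis. The difficulty is that the two braidings have different origins. On the symmetric side, two points of $\C$ turn around each other. On the real side the points move on a line, and convolution supplies the second direction. We place both structures in one family over the plane. The upper half-plane carries the loop space of $X$. The lower half-plane carries the real Grassmannian, with the height recording the order of convolution.

The proof has three ingredients: (1) finite-dimensional slices in the family (Section \ref{slices}); (2) an extension theorem for locally acyclic sheaves, which makes all iterated nearby cycles coherent (Section \ref{extension}); (3) an argument by Smith theory that carries a point across the real line (Section \ref{crossing}).

\subsection{Main results}
Put $\cO=\C[[t]]$ and $\cK=\C((t))$, with real forms $\cO_\R$ and $\cK_\R$. We take $G_\R$ to be the full group of real points, and $K$ the full fixed group of the Cartan involution. Let
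\[
\cC_X=D_c(X(\cK)/G(\cO)),\qquad \cC_\R=D_c(G_\R(\cO_\R)\backslash\Gr_\R)
\]
be the stable $\infty$-categories of bounded constructible complexes with complex coefficients. On both sides the orbits are indexed by the dominant real coweights $\lambda\in\Lambda_A^+$.

\begin{thm}\label{main}
Let $G_\R$ be any real form of $G$.
\begin{enumerate}
\item Nearby cycles over configurations in $\C$ make $\cC_X$ an $E_2$-monoidal category. Fusion along $\R$, together with convolution, makes $\cC_\R$ an $E_2$-monoidal category.
\item There is a natural $E_2$-monoidal equivalence $\Psi:\cC_X\simeq\cC_\R$.
\item $\Psi$ matches the standard objects and the costandard objects, so it is $t$-exact for every perversity. It intertwines the Hecke actions of $D_c(G(\cO)\backslash\Gr)$.
\end{enumerate}
\end{thm}

Theorem \ref{main} combines Theorem \ref{E2} and Proposition \ref{Hecke}. For connected $G_\R$, the functor $\Psi$ is that of \cite{CN} (Remark \ref{compare}). The $E_2$-equivalence passes to ind-completions.

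\subsection{Applications}
Let $\rho$ be the half-sum of the positive roots. Let $\Perv_X\subset\cC_X$ and $\Perv_\R\subset\cC_\R$ consist of the sheaves that are supported on the components where $\langle\rho,\lambda\rangle\in\Z$ and are perverse for $\lambda\mapsto-\langle\rho,\lambda\rangle$. When $G_\R$ is connected, the support condition is vacuous \cite[Lemma 3.9.1]{N2}.

\begin{thm}\label{second}
\begin{enumerate}
\item Fusion makes $\Perv_X$ and $\Perv_\R$ braided monoidal, and $\Psi$ is a braided equivalence between them.
\item The sum of the real weight functors is an exact faithful monoidal functor $\omega:\Perv_\R\to\mathrm{SVect}$.
\item If $G_\R$ is connected and its minimal parabolic subgroup is not, as for $\mathrm{SL}_n(\R)$ with $n\ge2$, then the braiding is not symmetric.
\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Conjecture 1.15]{CN}. Part (3) confirms an expectation in \cite[Remark 1.16(2)]{CN}, and shows that $\omega$ cannot be braided in general. By Tannakian reconstruction \cite[Chapters 5 and 8]{EGNO}, $\Perv_X\simeq\Perv_\R$ is the category of finite-dimensional comodules over a coquasitriangular bialgebra. Chen and Nadler suggest that it comes from a quantum supergroup. We do not identify it here.

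\subsection{Related work}
The idea of colliding two conjugate poles is from \cite{CN,CN1}. So is the idea of viewing the resulting family as the fixed locus of an involution in the family for a complex group. We use both locally, and we do not need the homeomorphisms of those papers. Our slices are multi-point versions of those in \cite{KWWY,CY1}. Theorem \ref{extend} is modeled on the extension of locally acyclic sheaves over valuation rings in \cite{HS}, and its proof uses Thom's isotopy method. Section \ref{weights} follows \cite{MV,N2}.

For complex groups, fusion and convolution were assembled into an $E_3$-structure by Nocera and Porzio \cite{No,NP}. For $U(p,q)$, the Satake category and its heart are computed in \cite{CDMN}. Chen and Yi \cite{CY2} extend the Matsuki bijection to affine flag varieties and announce a categorical form of it. That direction concerns the second main theorem of \cite{CN}, which we do not discuss.

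\subsection{Organization}
Section \ref{family} defines the family, and Section \ref{slices} constructs its slices. Section \ref{extension} proves the extension theorem. Section \ref{crossing} treats a single point crossing the real line. Section \ref{equivalence} proves Theorem \ref{main}, and Section \ref{applications} proves Theorem \ref{second}.

\section{Orbits and a family over the plane}\label{family}
In this section we fix conventions and introduce the stacks used throughout.

\subsection{Group data}
By Mostow's theorem we may take $G\subset \mathrm{SL}_n(\C)$ stable under complex conjugation and transposition, with $G_\R=G\cap\mathrm{SL}_n(\R)$ and $K=G\cap \mathrm O_n(\C)$. Put $K_c=K\cap G_\R$. The map $g\mapsto g^Tg$ identifies $X$ with the neutral component of the set of symmetric matrices in $G$, and the action becomes $h\cdot g=g^Thg$. Fix a diagonal maximal split torus $A$, with coweight lattice $\Lambda_A$. Let $U$ be the unipotent radical of a minimal real parabolic subgroup containing $A$. The \emph{type} of an element of $G(\cK)$ is the dominant coweight of its $G(\cO)$-double coset.

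The points $t^\lambda$, $\lambda\in\Lambda_A^+$, represent the $G(\cO)$-orbits on $X(\cK)$ \cite[Theorem 4.2]{N1}. They also represent the $G_\R(\cO_\R)$-orbits on $\Gr_\R$, which have dimension $2\langle\rho,\lambda\rangle$ \cite[Section 3]{N2}. Neither fact needs connectedness.

Call $h\in X(\cK_\R)$ \emph{positive} if it is positive definite for both orderings of $\cK_\R$. Write $X(\cK_\R)^+$ for the set of such $h$.

\begin{lemma}\label{positive}
Every positive $h$ equals $g^Tg$ for some $g\in G(\cK_\R)$, and $h$ determines the coset $G(\cO_\R)g$. The $G(\cO_\R)$-orbits on $X(\cK_\R)^+$ are represented by $t^{2\lambda}$, $\lambda\in\Lambda_A^+$.
\end{lemma}
\begin{proof}
The map $A\times U\to X$, $(a,u)\mapsto a\cdot u$, is an open embedding. By the Iwasawa decomposition, which transfers to real closed fields, every positive definite point lies in its image and has $a$ positive. A Laurent series that is positive for both orderings is a square. So $h=g^Tg$ with $g\in AU(\cK_\R)$, and we may take $g\in AU(\cO_\R)$ if $h\in X(\cO_\R)$. The coset is unique because an orthogonal matrix over $\cK_\R$ has entries in $\cO_\R$.

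Now write $g=u_1t^\lambda u_2$ with $u_1,u_2\in G(\cO_\R)$. By the same argument for $U^T$, we may take $u_1\in AU^T(\cO_\R)$ without changing $h$. Then $t^{-\lambda}u_1t^\lambda\in G(\cO_\R)$, so $h\in t^{2\lambda}\cdot G(\cO_\R)$.
\end{proof}

The stabilizers of $t^\lambda\in X(\cK)$, of $t^{2\lambda}\in X(\cK_\R)^+$ and of $t^\lambda\in\Gr_\R$ are extensions of $Z_K(\lambda)$, $Z_{K_c}(\lambda)$ and $Z_{G_\R}(\lambda)$ by pro-unipotent groups. So each retracts onto $K_c^\lambda=Z_{K_c}(\lambda)$. By Matsumoto's theorem \cite[14.4]{BT}, $\pi_0(K_c^\lambda)$ is generated by the elements $\mu(-1)$, $\mu\in\Lambda_A$. Hence the irreducible equivariant local systems on each orbit are the characters $\chi:\pi_0(K_c^\lambda)\to\{\pm1\}$. We write $j^\lambda_!\chi$ and $j^\lambda_*\chi$ for the standard and costandard objects. Either collection generates under shifts and cones.

\subsection{Sheaves}
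Our stacks have the form $Z/\cG$ over a base $B$. Here $\cG\to B$ is a family of arc groups, locally a product of $B$ with $\R^{\mathbb N}$. The space $Z$ is an increasing union of closed invariant \emph{bounded pieces}. Power series carry the product topology. We write $D_c(Z/\cG)$ for the bounded equivariant complexes that have finite-dimensional stalks and are supported on a bounded piece. Equivariance is defined by $*$-pullback. The convention of \cite{CN} uses $!$-pullback and corresponds to ours under Verdier duality.

We use proper base change and homotopy invariance \cite[Sections 2.6, 2.7]{KS} freely. In particular, a complex on $Z\times[0,1]$ that is locally constant along the intervals is pulled back from $Z$. Also, direct image from an invariant subspace commutes with forgetting equivariance.

\subsection{The family}
For a monic $p\in\R[t]$, put $\cO_p=\varprojlim\R[t]/p^k$ and $\cK_p=\cO_p[1/p]$. An element of $X(\cK_p)$ is \emph{positive} if it is positive at each real root of $p$. A \emph{lattice} is a coset $[g]\in G(\cO_p)\backslash G(\cK_p)$, that is, a real point of the Beilinson--Drinfeld Grassmannian. Let $q$ divide $p$. We say that $[g]$ and $[g']$ \emph{agree off $q$} if $g'g^{-1}\in G(\cO_p[1/q])$. We say that $h$ is \emph{regular on $[g]$ off $q$} if $h\cdot g^{-1}\in X(\cO_p[1/q])$.

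Given finitely many points $b_i=(x_i,y_i)\in\R^2$, put
\[
z_i=x_i+\ii\max(y_i,0),\qquad p_i=(t-z_i)(t-\bar z_i),\qquad p=\textstyle\prod_i p_i .
\]

\begin{definition}
A point of $Y_b$ consists of a positive $h\in X(\cK_p)$ and a lattice $L_s$ for each $s<0$ different from all $y_i$, such that:
\begin{enumerate}
\item $L_s=[1]$ for $s\ll0$;
\item for $s<s'$, the lattices $L_s$ and $L_{s'}$ agree off $\prod_{s<y_i<s'}p_i$;
\item $h$ is regular on $L_s$ off $\prod_{y_i>s}p_i$.
\end{enumerate}
If all $y_i<0$, define $Y_b^-$ in the same way with $h$ omitted. Put $\cY_b=Y_b/G(\cO_p)$ and $\cY_b^-=Y^-_b/G(\cO_p)$.
\end{definition}

The bounded pieces are obtained by requiring that the $N$-th powers of the polynomials in (2) and (3) clear the denominators. As $b$ varies, we give them the weakest topology for which $b$, $h$ and each $L_s$, where defined, are continuous. Repeating a point does not change the stack.

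If all $y_i>0$, then $\cY$ is the usual factorization version of $X(\cK)/G(\cO)$ over configurations in the upper half-plane. The stack $\cY^-$ involves only the real Grassmannian. For a single point with $y>0$, $y=0$ or $y<0$, we obtain the three categories
\[
D_c(\cY_b)=\cC_X,\qquad D_c(\cY_b)=\cC_0:=D_c(X(\cK_\R)^+/G(\cO_\R)),\qquad D_c(\cY^-_b)=\cC_\R .
\]

A \emph{rectangle} is a product of two bounded open intervals. It is \emph{upper}, \emph{lower} or \emph{central} according as it lies above, lies below, or meets the line $y=0$. Suppose that a rectangle $R$ contains a subconfiguration $b'$ of $b$, and that its closure contains no other $b_i$. Complete all the data along the polynomial of $b'$. Keep the lattices whose heights occur in $R$, extend them constantly in $s$, and trivialize the lowest. If $R$ is upper, all lattices are already $[1]$ along $b'$. Keep $h$ unless $R$ is lower. This defines a morphism $\res$ from $\cY_b$ to $\cY_{b'}$ or $\cY^-_{b'}$, and likewise from $\cY_b^-$ when $R$ is lower. These morphisms are transitive. They do not change if $R$ is shrunk to a rectangle of the same kind.

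\begin{lemma}\label{minus}
Pullback along $g^Tg\mapsto[g]$ is an equivalence $\Phi_-:\cC_\R\to\cC_0$ that preserves standard and costandard objects.
\end{lemma}
\begin{proof}
Consider the pairs $(h,L)$ with $h$ positive and regular on $L$. They form a bundle over the Grassmannian with contractible fiber $X(\cO_\R)^+$. The projection to $h$ is bijective by Lemma \ref{positive} and proper on bounded pieces, hence a homeomorphism. So $\Phi_-$ is fully faithful and commutes with $j^\lambda_!$ and $j^\lambda_*$. The standard objects generate $\cC_0$.
\end{proof}

\section{Slices}\label{slices}
In this section we reduce local questions about the family to semi-algebraic ones.

\subsection{Definition}
Let the points $z_i$ be affine functions on a convex polyhedral set $B$, and let $q$ be a product of some of the $p_i$. Fix $N$. Let $Z\to B$ be the space of positive $h\in X(\cK_p)$ such that $q^Nh$ is regular.

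Near $\tau_0\in B$, both $Z$ and $\cG$ split as fiber products over the distinct points among the $z_i(\tau_0)$. We treat one factor and translate its point to $0$. Put $\F=\R$ if that point was real, and $\F=\C$ otherwise. We keep the names $p,q\in\F[t]$ for the factors whose roots tend to $0$.

Each point of $Z_{\tau_0}$ lies in the orbit of some $t^\nu$ with $\nu\in\Lambda_A^+$, and $\nu\in2\Lambda_A^+$ if $\F=\R$. Define
\[
W=\{(\tau,h): h\in X(\F[t,1/q]),\ q^Nh\text{ is polynomial},\ t^{-\nu}h\to1\text{ as }t\to\infty\}.
\]
If $\F=\R$, we also require $h$ to be positive definite on the real line away from its poles. The signature can change only at a real pole, so this amounts to positivity at the real roots of $q$. Thus $W\subset Z$. The coefficients of $q^Nh$ embed $W$ as a closed semi-algebraic subset of $B\times E$, where $E$ is a finite-dimensional vector space. We call $(\tau_0,t^\nu)$ the \emph{vertex}. The fiber $W_{\tau_0}$ lies in the usual transversal slice of the affine Grassmannian \cite{KWWY}, so it meets the closure of the orbit of $t^\nu$ only in the vertex.

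Write $t^\nu=\mathrm{diag}(t^{\nu_k})$. Since $h$ is symmetric, the $(k,l)$ entry of $h-t^\nu$ is $O(t^{\min(\nu_k,\nu_l)-1})$. Therefore the dilation
\begin{equation}\label{dilation}
h(t)\longmapsto c^{\nu/2}h(t/c)c^{\nu/2},\qquad c>0,
\end{equation}
acts with positive weights on the coefficients of $q^N(h-t^\nu)$. It multiplies the poles by $c$ and preserves types.

\subsection{Retraction onto a slice}
\begin{lemma}\label{retract}
Near the vertex of $Z$ there is a continuous $\cG$-valued function $u$ such that $\varrho(h):=h\cdot u(h)$ lies in $W$, and $u=1$ on $W$.
\end{lemma}
\begin{proof}
\emph{Convergent loops.} Let $\mathcal A$ be the Banach algebra of Laurent series over $\F$ with absolutely summable coefficients. Split $\fg(\mathcal A)=\fg_+\oplus\fg_-$ into powers $t^{\ge0}$ and $t^{<0}$. Put $\sigma(\xi)=t^{-\nu}\xi^Tt^\nu$. Near $t^\nu$, the symmetric elements of $G(\mathcal A)$ form the Banach manifold $\mathcal X=t^\nu\exp(\fg(\mathcal A)^\sigma)$. It contains the submanifold
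\[
\mathcal S=t^\nu\exp\big((\fg_-\cap\sigma\fg_-)^\sigma\big).
\]
If $\fg_j$ is a weight space of $\nu$, then $\sigma$ exchanges $\fg_jt^k$ and $\fg_{-j}t^{k+j}$. Considering these pairs one at a time, we find a closed subspace $V\subset\fg_+$ that $1+\sigma$ maps isomorphically onto a complement of $T_{t^\nu}\mathcal S$. So $(h,\xi)\mapsto h\cdot\exp\xi$ is a local diffeomorphism $\mathcal S\times V\to\mathcal X$. This gives a smooth retraction $\varrho_0:\mathcal X\to\mathcal S$, effected by loops holomorphic in the unit disc.

If $q^Nh$ is holomorphic in the disc, then so is $q^N\varrho_0(h)$. The latter has only finitely many positive powers of $t$, so it is a polynomial. Hence $\varrho_0(h)\in W$ when $h\in Z$. Conversely, $W\subset\mathcal S$ near the vertex.

\emph{Formal loops.} It remains to move a formal $h$ continuously into $\mathcal X$, fixing $W$. Choose a pole $z_i$. Put $e=(t-z_i)^\nu$ if $\F=\C$, and $e=p_i^{\nu/2}$ if $\F=\R$. If there are no poles, put $e=1$. Since the big cell of the Beilinson--Drinfeld Grassmannian is open, we can write continuously
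\[
e^{-1}h=g_-g_+,\qquad g_-\in G(\F[t,1/q]),\quad g_-(\infty)=1,\quad g_+\in G(\cO_p).
\]
Fix $M\gg N$. Let $\xi$ be the polynomial of degree less than $M\deg p$ that is congruent to $\log g_+$ modulo $p^M$. Put $g=eg_-\exp\xi$. Then $h^{-1}g\equiv1\pmod{p^M}$.

As $h$ is symmetric, $w=g^{-1}g^T$ is congruent to $1$ modulo a high power of $p$. So $w$ is holomorphic, and it is close to $1$ in $\mathcal A$. From $w^T=gw^{-1}g^{-1}$ we see that $h_1=gw^{1/2}$ is symmetric. Thus $h_1\in\mathcal X$. Finally, $u_1=(h^{-1}h_1)^{1/2}$ lies in $G(\cO_p)$ and satisfies $u_1^T=hu_1h^{-1}$, so $h\cdot u_1=h_1$. For $h\in W$ we have $g_+=1$, $g=h$ and $u_1=1$.
\end{proof}

\begin{lemma}\label{basechange}
Let $S\to B$ be continuous, let $j:Z'\to Z_S$ be the inclusion of an invariant subspace, and let $F$ be an equivariant complex on $Z'$. Near the vertex,
\[
(j_*F)|_{W_S}\simeq j_*(F|_{W_S\cap Z'}).
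\]
The same holds for fiber products of such spaces $Z$ and of their slices.
\end{lemma}
\begin{proof}
The homotopy $h\cdot\exp(s\log u(h))$, $0\le s\le1$, joins the identity to $\varrho$. It moves points within their orbits and fixes $W$ pointwise. Each neighborhood of a point of $W_S$ contains a smaller one whose whole track stays in the first. By equivariance and homotopy invariance, restriction and $\varrho^*$ are therefore mutually inverse on the direct systems that compute the two stalks.
\end{proof}

\section{Locally acyclic extensions}\label{extension}
In this section we show that a sheaf on the generic fiber extends uniquely over a simplex of configurations. All convex sets are polyhedral.

\subsection{Local acyclicity}
\begin{definition}
A complex $F$ on a stack over a convex set $B$ is \emph{locally acyclic} if $F_S\to j_*j^*F_S$ is an isomorphism for every affine map $S\to B$ from a convex set and every dense open convex subset $j:S^\circ\subset S$.
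\end{definition}

This property is preserved by cones, affine base change and proper direct image. Constant families have it. For a locally compact $\pi:W\to B$, it holds at a point $w$ under the following condition.
\begin{enumerate}
\item[$(*)$] There are arbitrarily small neighborhoods $V$ of $w$, each proper over a neighborhood of $\pi(w)$, such that $\pi_*(F|_V)$ is constant near $\pi(w)$.
\end{enumerate}
Indeed, proper base change reduces the claim to a constant complex on $S$, and small convex neighborhoods in $S$ meet $S^\circ$ in contractible sets. By the K\"unneth formula, $(*)$ is preserved by external products over $B$.

\begin{lemma}\label{constant}
Let $\mathcal Z$ be a product of one-point stacks. Pullback identifies $D_c(\mathcal Z)$ with the locally acyclic objects of $D_c(B\times\mathcal Z)$.
\end{lemma}
\begin{proof}
Pullback is fully faithful. Let $F$ be locally acyclic, and choose an orbit that is open in its support. The orbit map from the arc group is a fiber bundle; for the loop spaces, Lemma \ref{retract} provides local sections. Pulling back along it shows that the restriction of $F$ to $B\times\{z\}$ is locally acyclic for each $z$ in the orbit.

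On a segment in $B$, local acyclicity says that the microsupport lies in the zero section. So this restriction is constant on segments, and hence on $B$. Thus $F$ is a constant family along the chosen orbit. Take the cone of the map from its extension by zero, and induct on the number of orbits.
\end{proof}

\subsection{Simplices of rectangles}
Let $\Env$ be the following symmetric monoidal category. Its objects are finite families of rectangles. A morphism $(R_i)_{i\in I}\to(R'_j)_{j\in J}$ is a surjection $I\to J$ such that the rectangles over each $j$ are disjoint and contained in $R'_j$. The product is disjoint union.

Mark a point $o(R)$ in each rectangle. If $R$ is upper or lower, take its center. If $R$ is central, take the midpoint of its intersection with $y=0$. Let $\cY_R$ be the one-point stack at $o(R)$, with $h$ omitted if $R$ is lower. For a family $\bR$, put $\cY_{\bR}=\prod_{R\in\bR}\cY_R$.

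Let $\sigma=(\bR_0\leftarrow\dots\leftarrow\bR_\ell)$ be a simplex of $\Env$. Call the members of $\bR_\ell$ its \emph{leaves}. For a leaf $i$ with ancestors $R_i^0\supset\dots\supset R_i^\ell$, and for $\tau\in\Delta^\ell$, put
\begin{equation}\label{points}
b_i(\tau)=\sum_k\tau_k\,o(R_i^k).
\end{equation}
Each $y_i$ is everywhere $\ge0$ or everywhere $\le0$, so each $z_i$ is affine.

Let $O_k\subset\Delta^\ell$ be the dense open convex set where $\tau_k+\dots+\tau_\ell>0$. Let $\cY_k\to O_k$ be the fiber product, over $R\in\bR_k$, of the stacks attached to the points descended from $R$. We omit $h$ when $R$ is lower. For $\tau\in O_k$, these points lie in the rectangle
\[
\sum_{l<k}\tau_l\,o(R^l)+\Big(\sum_{l\ge k}\tau_l\Big)R,
\]
where the $R^l$ are the ancestors of $R$. This rectangle is of the same kind as $R$. By convexity, those arising from distinct members of $\bR_k$ with a common ancestor are disjoint. We obtain compatible morphisms $\res:\cY_k|_{O_l}\to\cY_l$ for $k\le l$. Translation of $t$ identifies $\cY_\ell$ with $O_\ell\times\cY_{\bR_\ell}$.

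\begin{definition}
Let $\cE(\sigma)\subset\lim_{k\le l}D_c(\cY_k|_{O_l})$ be the full subcategory of systems
\[
F_k\in D_c(\cY_k),\qquad F_k|_{O_l}\simeq\res^*F_l,
\]
in which every $F_k$ is locally acyclic.
\end{definition}

A simplicial operator $\alpha$ pulls back the family $\cY_{\alpha(k)}$ of $\sigma$ to the family $\cY_k$ of $\alpha^*\sigma$. So $\cE(\sigma)$ is functorial in $\sigma$ by pullback.

\begin{thm}\label{extend}
Restriction to the last vertex is an equivalence $\cE(\sigma)\simeq D_c(\cY_{\bR_\ell})$. External product over $\Delta^\ell$ takes $\cE(\sigma)\times\cE(\sigma')$ to $\cE(\sigma\sqcup\sigma')$.
\end{thm}

\subsection{Proof of Theorem \ref{extend}}
A locally acyclic complex is the direct image of its restriction to $O_\ell$. Together with Lemma \ref{constant}, this gives full faithfulness.

For $F\in D_c(\cY_{\bR_\ell})$, let $F_k$ be the direct image from $O_\ell$ to $O_k$ of $\res^*F$. We must show that the $F_k$ form an object of $\cE(\sigma)$. External products of standard objects generate, so we may assume $F=\boxtimes_iF^i$, with one factor for each leaf. Fix $k$ and $R\in\bR_k$, and consider the leaves descended from $R$.

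\subsubsection*{Step 1: upper and central leaves}
Let $q$ be the product of the $p_i$ over the leaves that are not lower. Form $Z\to O_k$ as in Section \ref{slices}, with $N$ large. Over $O_\ell$, the poles belonging to different leaves are distinct. So the corresponding $F^i$ define a complex $F^X$ on $Z|_{O_\ell}$, which is locally constant where the types at the poles are fixed.

We claim that $j_*(F^X|_W)$ satisfies $(*)$ at the vertex of each slice $W$. Near the vertex there are two kinds of vector fields.

First, each $\xi\in\fg_+$ gives the vertical field $v_\xi=d\varrho_0(\xi^Th+h\xi)$. It is the velocity of the curve $\varrho_0(h\cdot\exp s\xi)$.

Second, let $\delta$ be a direction in $O_\ell$. Let $f$ be the Lagrange polynomial taking the value $-\delta z$ at each of the distinct roots $z$ of $q$. It is real if $\F=\R$. The curve $\varrho_0(h(t+sf(t)))$ moves the poles with velocity $\delta$. Its derivative is a lift $v_\delta$ of $\delta$, linear in $\delta$.

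These formulas extend smoothly to the ambient space $B\times E$, in the second case wherever the poles remain distinct. Every linear combination of the fields is the velocity, at each point of $W$, of a curve in $W$ with constant types. By the Bony--Brezis theorem \cite{Bz}, a closed set with this property is invariant under the flow. Apply this to $W$ and to the closed subsets with bounded types. We find that any combination of the fields with smooth coefficients has a flow that preserves $W$ and, over $O_\ell$, the types.

Let $\varphi$ be the squared Euclidean distance in $E$ from the vertex. On $W_{\tau_0}$, the generator of \eqref{dilation} is
\[
\mathsf d_h=\tfrac12(\nu h+h\nu)-th'.
\]
It satisfies $\mathsf d\varphi>0$ away from the vertex. Writing $h=t^\lambda\cdot u$ shows that $\mathsf d_h=\xi^Th+h\xi$ for a formal $\xi\in\fg[[t]]$. Let $\xi_0$ be a high truncation of $\xi$. Then
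\[
\xi_0+\tfrac12h^{-1}(\mathsf d_h-\xi_0^Th-h\xi_0)
\]
is a polynomial solution of the same equation. So at each point of $W_{\tau_0}\cap\{\varphi=\epsilon\}$, some $v_\xi$ satisfies $v_\xi\varphi\ne0$. By compactness, there are a convex neighborhood $B'$ of $\tau_0$ and a combination $v$ of the $v_\xi$ such that $v\varphi=1$ near $W_{B'}\cap\{\varphi=\epsilon\}$.

Put $V=W_{B'}\cap\{\varphi\le\epsilon\}$. The flow of $v$ gives a collar of its boundary, so $j_*$ commutes with restriction to $V$. Subtracting multiples of $v$ makes the $v_\delta$ tangent to the boundary. Flowing along segments then trivializes $(V,F^X)$ over the convex set $B'\cap O_\ell$. Therefore
\[
\pi_*\big(j_*(F^X|_W)|_V\big)=j_*\pi_*(F^X|_V)
\]
is constant on $B'$. This proves $(*)$. The stalk at the vertex is the cohomology of a constructible complex on a fiber of $V$, so it is finite-dimensional, with degrees bounded uniformly.

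Every point of $Z$ is equivalent to the vertex of a product of slices. By Lemma \ref{basechange}, the complex $\bar F^X=j_*F^X$ is locally acyclic. So are its external products with other such complexes and with constant families of constructible complexes.

\subsubsection*{Step 2: lower leaves}
Number the lower leaves $1,\dots,r$ by increasing height of their marked points. We claim that
\begin{equation}\label{order}
i<j\ \text{ and }\ x_i(\tau)=x_j(\tau)\quad\Longrightarrow\quad y_i(\tau)\le y_j(\tau).
\end{equation}
Let $R_i$ and $R_j$ be the first distinct ancestors of the two leaves. By \eqref{points}, $b_j(\tau)-b_i(\tau)$ is a nonnegative multiple of a point of $R_j-R_i$. This rectangle misses the origin, so it lies in an open coordinate half-plane. If the multiple is nonzero and $x_i=x_j$, the half-plane is $y>0$ or $y<0$. It contains the difference of the marked points of the two leaves, so it is $y>0$. This proves \eqref{order}.

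Let $\tilde Y$ classify tuples $(h,L^1,\dots,L^r)$ as follows. We set $L^0=[1]$ and require that $L^i$ agree with $L^{i-1}$ off $p_i$. We require $h$ to be positive and regular on $L^r$ off $q$, and we omit $h$ if $R$ is lower.

Define $m$ from $\tilde Y$ to $Y$, or to $Y^-$, by keeping $h$ and setting $L_s=L^i$ at a real point $x$. Here $i$ is the last index with $x_i=x$ and $y_i<s$, and $i=0$ if there is none. By \eqref{order}, the same $i$ serves at all nearby roots for all nearby $\tau$. So $m$ is continuous. It is proper on bounded pieces, since the Grassmannians are ind-proper. It is an isomorphism over $O_\ell$.

Choose local representatives $L^i=[g_i\cdots g_1]$ with $g_i\in G(\R[(t-x_i)^{\pm1}])$. They identify $\tilde Y$ locally with the product of $Z$ and open subsets of $r$ copies of the real Grassmannian. The twisted product $\tilde F_k$ of $\bar F^X,F^r,\dots,F^1$ thereby becomes an external product. By Step 1 it is locally acyclic. This remains true after taking the fiber product over all $R\in\bR_k$.

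Hence $m_*\tilde F_k$ is locally acyclic, and it lies in $D_c$. It restricts to $\res^*F$ over $O_\ell$, so it equals $F_k$. The same description applies to $\sigma\sqcup\sigma'$. It shows that the complex attached to $F\boxtimes F'$ is $F_k\boxtimes F'_k$.

\subsubsection*{Step 3: compatibility}
Work over $O_{k+1}$. The map $m$ forgets only the lattices between coinciding points, including those that have reached the line $y=0$. Such points descend from a single member of $\bR_{k+1}$. So the map $m$ at level $k$ is the base change along $\res$ of the map $m$ at level $k+1$.

The complex $\bar F^X$ is computed on slices. These depend only on clusters of poles, and poles descended from different members of $\bR_{k+1}$ are disjoint. So $\tilde F_k$ is the pullback of $\tilde F_{k+1}$. Proper base change gives $F_k|_{O_{k+1}}\simeq\res^*F_{k+1}$. This finishes the proof of Theorem \ref{extend}.\qed

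\section{Crossing the real line}\label{crossing}
In this section we consider one point $(0,a)$ with $a\ge0$, so that $p=t^2+a^2$. Let $j$ be the inclusion of the locus $a>0$, where the family is constant. Define
\[
\Phi_+:\cC_X\to\cC_0,\qquad \Phi_+(F)=(j_*F)|_{a=0}.
\]

\subsection{Smith theory for slices}
Fix $\mu\in\Lambda_A^+$ and take $N$ large. Let $W$ be the slice at $t^{2\mu}$. It contains the section $e_a=(t^2+a^2)^\mu$. Write $W_1^\lambda\subset W_1$ for the locus of type $\lambda$ at $t=\ii$.

The dilation identifies $W_{>0}$ with $W_1\times\R_{>0}$ and contracts $W$ to its vertex. So for a constructible complex $F$ on $W_1$, extended by dilation,
\begin{equation}\label{stalk}
(j_*F)_{\mathrm{vertex}}=R\Gamma(W_1,F).
\end{equation}

\begin{lemma}\label{smith}
\begin{enumerate}
\item $W_1^\lambda$ is a manifold, of dimension zero if $\lambda=\mu$.
\item Let $F$ be the extension by zero of a rank one local system on $W_1^\lambda$ with monodromy in $\{\pm1\}$. Then $R\Gamma(W_1,F)\to F_{e_1}$ is an isomorphism.
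\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the $h\in G(\C[t,(t^2+1)^{-1}])$ that have type $\lambda$ at both $\pm\ii$ and satisfy $t^{-2\mu}h\to1$ and $ht^{-2\mu}\to1$ at infinity. They form a smooth variety of dimension $4\langle\rho,\lambda-\mu\rangle$. Indeed, in $G((t^{-1}))/G[t]$ this set is the transversal intersection of a $G[t]$-orbit with an orbit of the first congruence subgroup of $G[[t^{-1}]]$. The space $W_1^\lambda$ is the fixed locus in it of transposition and conjugation.

(2) Define $H\supset W$ by weakening the condition at infinity to $t^{-\mu}ht^{-\mu}\to1$. The dilation also contracts $H$ to the vertex. Lemma \ref{retract} retracts a neighborhood of the vertex in $H$ onto one in $W$, preserving $a$ and the types. Pull back $F$ by this retraction and extend by dilation. The result is the extension by zero $F'$ of a local system on $H_1^\lambda$ with monodromy in $\{\pm1\}$. By \eqref{stalk} for $W$ and $H$, the relative cohomology $R\Gamma(W_1,e_1;F)$ is a direct summand of $R\Gamma(H_1,e_1;F')$. We show that the latter vanishes.

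Let $\hat H$ consist of the $h\in G(\C[t,(t^2+1)^{-1}])$ that are positive definite Hermitian on the real line and satisfy $t^{-\mu}ht^{-\mu}\to1$. Put $g^\dagger(t)=\overline{g(\bar t)}^{\,T}$. The loop $(t+\ii)^{-\mu}h(t-\ii)^{-\mu}$ is positive definite on $\R\cup\{\infty\}$, so it lies in the big Birkhoff cell \cite[Chapter 8]{PS}. By uniqueness of its Birkhoff factorization, the formula
\[
h=(t+\ii)^\mu\,g^\dagger g\,(t-\ii)^\mu
\]
gives a homeomorphism between $\hat H$ and $\{g\in G(\C[(t-\ii)^{-1}]):g(\infty)=1\}$.

The type of $h$ at $\ii$ is that of $g\,(t-\ii)^\mu$. Replacing $g(t)$ by $g(\ii+(t-\ii)/c)$ preserves this type, and contracts $\hat H$ to $e_1$ as $c\to0$. Hence each of the closed subsets $\hat H^{\le\lambda}$ and $\hat H^{<\lambda}$ is contractible if it contains $e_1$, and is empty otherwise.

Transposition is a semi-algebraic involution of these two sets, with fixed loci $H_1^{\le\lambda}$ and $H_1^{<\lambda}$. By Smith's theorem \cite[Chapter III]{Br}, the fixed locus of such an involution on an $\F_2$-acyclic semi-algebraic set is $\F_2$-acyclic. If $\lambda\ne\mu$, the two fixed loci are both acyclic or both empty. If $\lambda=\mu$, the first is acyclic and the second is empty. In either case $R\Gamma(H_1,e_1;j^\lambda_!\F_2)=0$.

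The sheaf $F'$ has a $\Z$-form whose reduction modulo $2$ is $j^\lambda_!\F_2$. The relative cohomology of this form is finitely generated and vanishes after derived reduction modulo $2$. So it is finite, and it vanishes after tensoring with $\C$.
\end{proof}

\subsection{The functor $\Phi_+$}
\begin{prop}\label{plus}
$\Phi_+$ is an equivalence that preserves standard and costandard objects.
\end{prop}
\begin{proof}
The section $e_a$ is fixed by $K_c^\mu$, so it defines a map $[0,1]\times BK_c^\mu\to\cY$. By Lemma \ref{basechange}, formula \eqref{stalk} and Lemma \ref{smith}(2), the pullback of $j_*F$ along this map is constant in $a$ when $F=j^\lambda_!\chi$. The same then holds for every $F$. Thus $\Phi_+$ commutes with restriction to $BK_c^\mu$ for all $\mu$. In particular, $\Phi_+(j^\lambda_!\chi)=j^\lambda_!\chi$.

Next take $F=j^\lambda_*\chi$ and $\mu\ne\lambda$. By Lemma \ref{basechange} and dilation, $F|_{W_1}$ is the direct image of a local system on $W_1^\lambda$. By Lemma \ref{smith}(1), its Verdier dual is a shifted extension by zero of $\chi$ twisted by the orientation sheaf. This twist again has monodromy in $\{\pm1\}$.

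Nearby cycles on $W$ commute with Verdier duality, because $(j_*{-})|_0\simeq i_0^!j_![1]$ for the inclusion $i_0$ of $W_0$. So Lemma \ref{smith}(2) shows that $\Phi_+(F)|_{W_0}$ has zero costalk at the vertex. Lemma \ref{basechange} then gives $j^{\mu!}\Phi_+(F)=0$. Therefore $\Phi_+(j^\lambda_*\chi)=j^\lambda_*\chi$.

In both categories, $R\mathrm{Hom}(j^\lambda_!\chi,j^\mu_*\chi')$ vanishes for $\lambda\ne\mu$. For $\lambda=\mu$ it is identified with $R\mathrm{Hom}_{BK_c^\lambda}(\chi,\chi')$ by restriction, and we saw that $\Phi_+$ commutes with this restriction. Since the standard objects and the costandard objects each generate, $\Phi_+$ is fully faithful and essentially surjective.
\end{proof}

\section{The $E_2$-equivalence}\label{equivalence}
In this section we prove Theorem \ref{main}. Put $\Psi=\Phi_-^{-1}\Phi_+$.

\subsection{Rectangles and $E_2$-algebras}
Let $\Omega$ be the plane or one of the half-planes $y>0$, $y<0$. Let $\mathcal R(\Omega)$ be the colored operad of rectangles in $\Omega$, whose operations are the inclusions of nonempty finite disjoint families. Identifying each rectangle affinely with the unit square maps $\mathcal R(\Omega)$ to the nonunital little squares operad. We use two results of Lurie.

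\begin{enumerate}
\item[(A)] Restriction identifies nonunital $E_2$-algebras with the $\mathcal R(\Omega)$-algebras whose unary operations are equivalences.
\item[(B)] Forgetting the unit identifies $E_2$-algebras with the nonunital ones that have a unit up to homotopy, with morphisms preserving that unit up to homotopy \cite[Theorem 5.4.4.5]{L}.
\end{enumerate}

Statement (A) is \cite[5.4.5.9 and 5.4.5.15]{L}, with rectangles in place of discs. The proof there, by the weak approximation criterion \cite[Theorem 2.3.3.23]{L}, needs two facts. The poset of rectangles in $\Omega$ must be contractible, and it is filtered. The poset of $r$-tuples of disjoint rectangles in a rectangle $R$ must model $\mathrm{Conf}_r(R)$. This follows from \cite[Theorem A.3.1]{L}, since the tuples containing a given configuration form a cofiltered poset.

\subsection{The equivalence}
\begin{thm}\label{E2}
The families over the upper and lower half-planes define $E_2$-monoidal structures on $\cC_X$ and $\cC_\R$. The functor $\Psi$ is an $E_2$-monoidal equivalence, and it preserves standard and costandard objects.
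\end{thm}
\begin{proof}
The categories $\cE(\sigma)$ form a simplicial $\infty$-category over the nerve of $\Env$. By Theorem \ref{extend}, $\cE(\sigma)$ is determined by the source $\bR_\ell$ of the chain. So this simplicial object is a left fibration, and it straightens to a functor
\[
\Env\to\mathrm{Cat}_\infty,\qquad \bR\mapsto D_c(\cY_{\bR});
\]
see \cite{Bo}. External products commute coherently with pullback, and they preserve the subcategories $\cE(\sigma)$ by Theorem \ref{extend}. They make the fibration a commutative monoid over that of $\Env$. Hence the functor is lax symmetric monoidal.

Since $\Env$ is the monoidal envelope of $\mathcal R(\R^2)$, we obtain an $\mathcal R(\R^2)$-algebra $\mathcal A$. Its value on an upper, central or lower rectangle is $\cC_X$, $\cC_0$ or $\cC_\R$. Its operations are the functors $(j_*\res^*(\boxtimes F^i))|_0$ along the segments \eqref{points}. They are exact and $\C$-linear in each variable.

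A unary operation between rectangles of the same kind is the identity, after translation. From an upper to a central rectangle it is $\Phi_+$. From a lower to a central rectangle it is $\Phi_-$, by Step 2 of the proof of Theorem \ref{extend}. These are equivalences by Proposition \ref{plus} and Lemma \ref{minus}. By (A), the algebra $\mathcal A$ comes from a nonunital $E_2$-algebra.

Now restrict $\mathcal A$ to the two half-planes. The upper restriction uses only the factorization space of $X(\cK)/G(\cO)$, and its operations are nearby cycles along rays of configurations in $\C$. The lower restriction uses only the real Grassmannian. Its product for two rectangles side by side is fusion along $\R$. Its product for one rectangle above another is convolution, again by Step 2.

By (A), these restrictions define nonunital $E_2$-structures on $\cC_X$ and $\cC_\R$. Both are identified with the $E_2$-algebra underlying $\mathcal A$, through $\Phi_+$ and $\Phi_-$ respectively. The skyscraper sheaf at the base point is a unit for convolution. So (B) makes both structures, and the equivalence, unital. The last assertion follows from Lemma \ref{minus} and Proposition \ref{plus}.
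\end{proof}

For any perversity, the aisle of the $t$-structure is generated under extensions by prescribed shifts of standard objects. So $\Psi$ is $t$-exact.

\subsection{Hecke actions}
Over $a\ge0$, the stack $G(\cO_p)\backslash G(\cK_p)/G(\cO_p)$ with $p=t^2+a^2$ degenerates the complex Hecke stack to the real one. Its nearby cycles give Nadler's monoidal functor $\psi:D_c(G(\cO)\backslash\Gr)\to\cC_\R$ \cite[Sections 5, 6]{N2}. The Hecke action on $\cC_\R$ is right convolution through $\psi$.

\begin{prop}\label{Hecke}
There are natural isomorphisms $\Psi(F\star M)\simeq\Psi(F)\star\psi(M)$, compatible with associativity.
\end{prop}
\begin{proof}
The action map $Y\times^{G(\cO_p)}G(\cK_p)\to Y$ is proper on bounded pieces over $[0,1]$. Locally its source is the fiber product of $Y$ with the Grassmannian. Lemma \ref{basechange} replaces $Y$ by a slice, and the K\"unneth formula holds for nearby cycles in semi-algebraic families over an interval. So $j_*$ commutes with twisted products. Proper base change gives $\Phi_+(F\star M)\simeq\Phi_+(F)\star\psi(M)$. The same argument for iterated twisted products gives associativity.

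The map $g^Tg\mapsto[g]$ is $G(\cK_\R)$-equivariant, so $\Phi_-$ commutes with right convolution.
\end{proof}

\begin{remark}\label{compare}
Suppose $G_\R$ is connected. Completing a real quasi-map at its poles $\pm\ii a$ maps the family of \cite[Section 7]{CN} to $\cY$, taking strata to strata. By Lemma \ref{smith}, $W_1^\mu$ is the single point $e_1$. By Lemma \ref{retract} and the proof of Proposition \ref{plus}, $j_*F$ is then locally constant on each stratum $\bigcup_a e_a\cdot G(\cO_p)$. Its pullback is therefore constant in $a$ under the stratified trivialization of \cite{CN}. That trivialization defines their equivalence, which thus agrees with $\Psi$.
\end{remark}

\section{Applications}\label{applications}
In this section we prove Theorem \ref{second}.

\subsection{Braidings}
The homotopy category of an $E_2$-monoidal category is braided monoidal. On $\cC_X$, the braiding transports nearby cycles along a half turn. On $\cC_\R$, it compares fusion with convolution in the two orders.

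Every binary operation on $\cC_\R$ is isomorphic to convolution. Convolution preserves $\Perv_\R$ because the real convolution map is stratified semismall \cite[Section 3.8]{N2}. So part (1) follows from Theorem \ref{E2}.

\subsection{The fiber functor}\label{weights}
Here we present the Hecke stack as usual by left cosets. The orbits $S_\nu=U(\cK_\R)t^\nu$, $\nu\in\Lambda_A$, partition $\Gr_\R$. For $F\in\Perv_\R$, the group $H^k_c(S_\nu,F)$ vanishes unless $k=\langle\rho,\nu\rangle$ \cite[Section 8]{N2}. This follows from the dimension estimates of \cite{MV} on real points, together with hyperbolic localization. Put
\[
\omega(F)=\bigoplus_\nu H_c^{\langle\rho,\nu\rangle}(S_\nu,F),
\]
graded by the parity of the degree.

The functor $\omega$ is exact. Let $\lambda$ be maximal in the support of $F\neq0$, and let $\nu$ be its antidominant conjugate. Then $S_\nu$ meets the support in the single point $t^\nu$. So $\omega(F)\ne0$, and $\omega$ is faithful.

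Take $r$ points at the same negative height, and let $B=\{x_1\le\dots\le x_r\}$. The locally acyclic extension of $F^1\boxtimes\dots\boxtimes F^r$ over $B$ is
\[
\bar F=m_*(F^1\tilde\boxtimes\dots\tilde\boxtimes F^r).
\]
Let $\pi:\mathbf S_\kappa\to B$ be the locally closed subspace of the real Beilinson--Drinfeld Grassmannian consisting of the points that lie in some $S_{\nu_x}$ at each distinct $x$, with $\sum_x\nu_x=\kappa$.

The preimage $m^{-1}(\mathbf S_\kappa)$ is partitioned into the twisted products of the $S_{\nu_i}$ with $\sum\nu_i=\kappa$. Only finitely many of them meet the support. Choose representatives for $S_{\nu_i}$ in $U(\R[(t-x_i)^{\pm1}])(t-x_i)^{\nu_i}$. They identify each twisted product with $B\times\prod S_{\nu_i}$, and the sheaf on it with a constant family. So $\pi_!\bar F$ is an iterated extension of constant complexes on the convex set $B$. It is therefore constant.

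Over distinct points, the products $\prod S_{\nu_i}$ are open and closed in the fiber of $\mathbf S_\kappa$. Comparing two stalks for $r=2$ gives a canonical isomorphism
\[
R\Gamma_c(S_\kappa,F^1\star F^2)\simeq\bigoplus_{\nu_1+\nu_2=\kappa}R\Gamma_c(S_{\nu_1},F^1)\otimes R\Gamma_c(S_{\nu_2},F^2).
\]
The associativity constraint of fusion is obtained by restricting $\bar F$, for $r=3$, to the two walls of $B$. Constancy of $\pi_!\bar F$ therefore shows that these isomorphisms are associative. They are also unital, as one sees by taking a skyscraper sheaf for one factor. This proves part (2).

\subsection{Non-symmetry}
\begin{prop}\label{monodromy}
Let $F,F'\in\cC_X$ be supported on the closures of the orbits $\lambda$ and $\mu$, and let them restrict there to shifts of $\chi$ and $\chi'$. Then the square of the braiding has the eigenvalue $\chi(\mu(-1))\,\chi'(\lambda(-1))$ on the stalk of $F\star F'$ at $t^{\lambda+\mu}$.
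\end{prop}
\begin{proof}
Consider the part of the slice at $t^{\lambda+\mu}$ with types $\le\lambda$ at $z_1$ and $\le\mu$ at $z_2$. Its closure is a complex affine cone over the $(z_1,z_2)$-plane whose central fiber is the vertex. So it is finite over that plane. The stalk in question is thus the sum of the stalks of $F\boxtimes F'$ at the points of a nearby fiber. The square of the braiding acts on it by monodromy.

One summand comes from the single-valued section $e=(t-z_1)^\lambda(t-z_2)^\mu$. At $z_1$ we have $e=(t-z_1)^\lambda\cdot u$ with $u=(t-z_2)^{\mu/2}$. A full turn multiplies $u$ by $\mu(-1)\in K_c^\lambda$. This contributes $\chi(\mu(-1))$. The point $z_2$ contributes the other factor.
\end{proof}

Under the hypothesis of part (3), choose $\lambda$ regular. Then $\pi_0(K_c^\lambda)$ is the component group of the minimal parabolic subgroup, so it has a nontrivial character $\chi$. By Matsumoto's theorem, $\chi(\mu(-1))=-1$ for some $\mu\in\Lambda_A$. Adding a large element of $2\Lambda_A^+$ makes $\mu$ dominant. Apply Proposition \ref{monodromy} to the intersection complexes of $(\lambda,\chi)$ and $(\mu,1)$. The square of their braiding has the eigenvalue $-1$. This finishes the proof of Theorem \ref{second}.

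\end{document}
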